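\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\cS}{\mathcal S}
\newcommand{\fL}{\mathfrak L}
\newcommand{\la}{\lambda}
\newcommand{\on}{\operatorname}

\begin{document}

\title{Weyl group symmetry and the $\ell$-weights of standard modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which monomials occur in the $q$-character of a standard module over a simply-laced quantum affine algebra. They are the integer solutions of a system of linear inequalities labeled by the monomials of the fundamental $q$-characters. This proves the conjecture of Kamnitzer, Tingley, Webster, Weekes and Yacobi on regular monomials. The inequalities that cannot be omitted are those labeled by monomials of multiplicity one. The main theorem holds for every generalized Cartan matrix. It gives a non-emptiness criterion for graded quiver varieties, and it establishes the positivity assumption of Nakashima and Zelevinsky for adapted sequences and all symmetrizable Kac--Moody algebras.
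\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\g$ be a simple Lie algebra of type $A$, $D$ or $E$ with Weyl group $W$, and let $q\in\C^\times$ have infinite order. The $q$-character \cite{FR} of a finite-dimensional $U_q(\widehat\g)$-module is a Laurent polynomial in variables $Y_{i,a}$, whose monomials are the $\ell$-weights of the module. The role of simple roots is played by
$$A_{i,a}=Y_{i,aq^{-1}}Y_{i,aq}\prod_{j\sim i}Y_{j,a}^{-1},$$
and we write $M\le m$ if $m/M$ is a product of these. A dominant monomial $m$ labels a simple module $L(m)$ and a \emph{standard module} $\Delta(m)$, the tensor product of the fundamental modules attached to the factors of $m$. Our subject is the set of $\ell$-weights of $\Delta(m)$.

\medskip

(1) An element $\mu$ of $\Lambda+\sum_i\Z\alpha_i$ is a weight of the simple $\g$-module of dominant highest weight $\Lambda$ if and only if $w^{-1}\mu\le\Lambda$ for all $w\in W$. For $q$-characters, $w$ is replaced by Chari's operator $T_w$ \cite{C}. Frenkel and Hernandez \cite{FH3} conjectured, and Negu\c{t} \cite{Ne} proved, that every monomial $M$ of $\chi_q(L(m))$ has the \emph{extremal monomial property}
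\begin{equation}\label{emp}
T_w^{-1}(M)\le m\qquad\text{for all }w\in W.
\end{equation}
The same then holds for $\Delta(m)$. As we will see, outside of type $A$ these conditions do not characterize its $\ell$-weights.

\medskip

(2) A complete list of conditions is given by the following result.

\begin{thm}\label{intro}
Let $m$ be dominant and let $M=m\prod A_{i,a}^{-v_{i,a}}=\prod Y_{i,a}^{u_{i,a}}$, with $v_{i,a}\in\Z$. Then $M$ occurs in $\chi_q(\Delta(m))$ if and only if
\begin{equation}\label{ineq}
v_{j,b}+\sum_{i,a}u_{i,a}\,v'_{i,a}\ge0
\end{equation}
for every $(j,b)$ and every monomial $Y_{j,b}\prod A_{i,a}^{-v'_{i,a}}$ of $\chi_q(L(Y_{j,b}))$.
\end{thm}

The inequalities \eqref{ineq} are due to Kamnitzer, Tingley, Webster, Weekes and Yacobi \cite[Section 2]{K1}, who call their solutions \emph{regular monomials}. In their terminology, the $\ell$-weights of $\Delta(m)$ form a \emph{product monomial crystal}. They showed that its elements are regular, conjectured the converse, and obtained it in type $A$. Theorem \ref{intro} settles this conjecture.

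Product monomial crystals also parametrize the highest weights of truncated shifted Yangians \cite{K2}; see \cite{K3} for recent work on these categories. Gibson \cite{G} described them recursively by Demazure operators. Theorem \ref{intro} describes them as the sets of all lattice points of explicit polytopes.

\medskip

(3) Our method has a parallel in the work of Frenkel and Hernandez on extended Baxter relations \cite{FH1,FH2}. They observed that a $q$-character, written in terms of Baxter's variables, keeps its value when the variables at one node are replaced by a second solution of a rank one equation. Iterating this carries a relation attached to the identity of $W$ to all of $W$.

Our argument rests on a similar, piecewise-linear invariance. The minimum of the left hand side of \eqref{ineq} is a tropicalized fundamental $q$-character. We show that it is unchanged by certain rank one operations on $M$, which also preserve the property of being an $\ell$-weight. These operations bring $M$ to a canonical dominant monomial $M^+$, and for dominant monomials the theorem is elementary. In particular, $M$ occurs in $\chi_q(\Delta(m))$ exactly when $M^+\le m$.

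\medskip

(4) We also find the minimal system of inequalities. An inequality \eqref{ineq} is independent of the others if and only if the monomial labeling it has multiplicity one (Theorem \ref{essential}). The conditions \eqref{emp} are those labeled by the monomials $T_w(Y_{j,b})$.

\medskip

(5) The proof works for any generalized Cartan matrix, the inequalities being labeled by monomials for the transposed matrix. This has an application to crystal bases. Nakashima and Zelevinsky \cite{NZ} realized $B(\infty)$ as the set of lattice points of an explicit cone, under a \emph{positivity assumption} on a sequence of nodes. Nakashima \cite{Na} did the same for $B(\Lambda)$, under an \emph{ampleness assumption}. For the adapted sequences of \cite{KN}, positivity had been checked type by type. We prove both assumptions for all adapted sequences and all symmetrizable Kac--Moody algebras. We also obtain the description of the cone by monomial crystals that Kanakubo \cite{Kan} conjectured and proved in classical, classical affine and rank two types.

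\medskip

(6) Our results do not cover the untwisted quantum affine algebras of types $B$, $C$, $F$, $G$; see Remark \ref{B2}. For simple modules we determine only part of the $q$-character (Corollary \ref{plus}).

\medskip

Section \ref{back} fixes the notation and states the results we quote. The main theorem is proved in Section \ref{ext}, and Section \ref{cons} draws its consequences for $q$-characters. Section \ref{ess} is devoted to the minimal system of inequalities, and Section \ref{poly} to polyhedral realizations.

\section{Background on monomials and quiver varieties}\label{back}

We first set up a notation that makes sense for any Cartan matrix, and then relate it to quantum affine algebras.

\subsection{Monomials and pairs}

Let $C$ be a generalized Cartan matrix indexed by $I=\{1,\dots,n\}$. For $k\in\Z$, let $i_k\in I$ be congruent to $k$ modulo $n$, and write $C_{k,l}=C_{i_k,i_l}$. Let $X$ be the group of finitely supported functions $\Z\to\Z$, with basis $(e_k)$, and let $X_+$ be the set of non-negative ones. We identify $u\in X$ with the monomial $\prod Y_k^{u_k}$. Put
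$$a_k=e_k+e_{k+n}+\sum_{k<l<k+n}C_{l,k}\,e_l .$$
These elements are linearly independent.

A \emph{pair} is an element $p=(\la,v)$ of $X_+\times X$. Its monomial is $u=u(p)=\la-\sum v_ka_k$, so that
\begin{equation}\label{u}
u_k=\la_k-v_k-v_{k-n}-\sum_{k-n<l<k}C_{k,l}\,v_l .
\end{equation}
The pair is \emph{dominant} if $u\in X_+$. A prime, as in $p'=(\la',v')$ and $u'$, indicates the same notions for the transpose of $C$.

\subsection{Framed modules}

Choose a graph $\Gamma$ whose vertices are colored by $I$, with all colors occurring, such that a vertex of color $i$ has no edge to its own color and exactly $-C_{j,i}$ edges to vertices of color $j\ne i$. If $C$ is symmetric, we take its Dynkin graph. In general we take a forest, grown from one root of each color by repeatedly attaching the missing neighbors. Choose signs $\epsilon(h)=-\epsilon(\bar h)$ for the oriented edges, where $\bar h$ is the reverse of $h$.

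Consider vector spaces $V_{x,k}$ and $F_{x,k}$ of finite total dimension, where $k\in\Z$ and $x$ has color $i_k$, together with linear maps
$$b:V_{x,k}\to F_{x,k},\qquad B_h:V_{x,k}\to V_{y,l}\quad(h:x\to y).$$
Here $l$ is the unique integer with $k-n<l<k$ such that $y$ has color $i_l$. Form
$$V_{x,k}\xrightarrow{\ \sigma_{x,k}\ }N_{x,k}:=F_{x,k}\oplus\bigoplus_{h:x\to y}V_{y,l}\xrightarrow{\ \tau_{x,k}\ }V_{x,k-n},$$
where $\sigma=(b,(B_h))$ and $\tau=(0,(\epsilon(h)B_{\bar h}))$.

\begin{defi}
These data form a \emph{framed module} if every $\sigma_{x,k}$ is injective and $\tau_{x,k}\sigma_{x,k}=0$. Its pair is given by $\la_k=\sum_x\dim F_{x,k}$ and $v_k=\sum_x\dim V_{x,k}$. We denote by $\cS$ the set of pairs of framed modules, and by $\cS(\la)$ the subset with given $\la$.
\end{defi}

Theorem \ref{main} will show that $\cS$ does not depend on $\Gamma$. When $C$ is symmetric, the framed modules with pair $p$ and fixed $F$, taken up to isomorphisms of $V$, are the points of Nakajima's graded quiver variety $\fL(p)$, which is projective. Thus $\cS=\{p\mid\fL(p)\neq\emptyset\}$.

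\subsection{Standard modules}\label{dict}

Suppose that $C$ is of type $ADE$. Choose $\xi:I\to\{0,1\}$ taking different values at adjacent nodes, and number the nodes so that $\xi$ is non-decreasing. Fix $c\in\C^\times$. For $k=sn+i$ with $i\in I$, set $Y_k=Y_{i,cq^{2s+\xi_i}}$. Then $a_k$ is the monomial $A_{i,cq^{2s+\xi_i+1}}$.

As $c$ varies, these families partition the set of all variables $Y_{i,a}$, and each fundamental $q$-character involves only one family. So $\chi_q(\Delta(m))$ is a product of factors in disjoint sets of variables, and it is enough to treat one value of $c$. The following is due to Nakajima; see \cite[Sections 4, 13, 14]{N1} and \cite{N2}.

\begin{thm}\label{nak}
Let $C$ be of type $ADE$.

(1) The monomials of $\chi_q(\Delta(\la))$ are the $u(p)$ with $p\in\cS(\la)$. The multiplicity of $u(p)$ is $\dim H_*(\fL(p),\C)$.

(2) If $\la$ is a multiple of one $e_k$ and $p\in\cS(\la)$, then $\fL(p)$ is smooth of dimension $\sum_l v_l(\la_l+u_{l+n})$.
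\end{thm}

In case (2) there are no non-zero maps from the framing to $V$ of the required degree, so $\fL(p)$ is the whole smooth graded quiver variety. We will also use that every $Y_k^{-1}$ is the lowest monomial of a fundamental $q$-character \cite{FM}.

\subsection{Monomial crystals}

Following \cite{Ka,N3}, for $u\in X$ and $i\in I$ put
$$\varphi_i(u)=\max_k\sum_{l\le k}u_l,\qquad \varepsilon_i(u)=\max_k\Bigl(-\sum_{l>k}u_l\Bigr),$$
where $k$ and $l$ run over $i+n\Z$. If $\varphi_i(u)>0$, then $\tilde f_iu=u-a_k$, where $k$ is the smallest index attaining the maximum. If $\varepsilon_i(u)>0$, then $\tilde e_iu=u+a_k$, where $k$ is the largest one. These partial maps are mutually inverse.

Let $\mathcal B_k$ be the connected component of $e_k$. The \emph{product monomial crystal} $\mathcal B(\la)$ is the set of sums that have $\la_k$ terms from $\mathcal B_k$ for each $k$. This is the definition of \cite{K1}, up to reversing the spectral parameter.

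\section{Extended inequalities}\label{ext}

In Section \ref{braid} we transport the inequalities $v_k\ge0$ by the braid group, which suggests a larger family of inequalities. We then study $\cS$ one node at a time and deduce an invariance property of this family. The main theorem follows in Section \ref{mainsec}.

\subsection{The braid group action and the pairing}\label{braid}

Following \cite{K1}, for pairs $p$ and $p'$ set
\begin{equation}\label{E}
E(p,p')=\sum_kv_k\la'_k+\sum_ku_{k+n}v'_k=\sum_kv_ku'_k+\sum_k\la_{k+n}v'_k .
\end{equation}
The two expressions agree by \eqref{u}. They define a bilinear form on $X\times X$.

Chari's operator $T_i$ sends $e_k$ to $e_k-a_k$ if $i_k=i$, and fixes the other $e_k$. It lifts to pairs:
$$T_i(\la,v)=\Bigl(\la,\,v+\sum_{i_k=i}u_ke_k\Bigr),\qquad T_i^{-1}(\la,v)=\Bigl(\la,\,v+\sum_{i_k=i}u_{k+n}e_k\Bigr).$$
By \eqref{E}, both $E(T_i^{-1}p,p')$ and $E(p,T_ip')$ equal $E(p,p')+\sum_{i_k=i}u_{k+n}u'_k$. An invariant pairing of this kind appears in \cite{FH3}. Since $E(p,(e_k,0))=v_k$, we obtain the following.

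\begin{lem}\label{extremal}
In type $ADE$, the monomial $u(p)$ satisfies \eqref{emp} with $m=\la$ if and only if $E(p,T_w(e_k,0))\ge0$ for all $w\in W$ and $k\in\Z$.
\end{lem}

Up to inversion and shift of the spectral parameter, the coefficients of $v$ in these inequalities are the exponents of the $\ell$-weights $\Psi_{w(\omega_i),a}$ of \cite{FH2}. By \cite{C}, the pairs $T_w(e_k,0)$ belong to $\cS'(e_k)$. We are going to use all of $\cS'(e_k)$.

\begin{defi}
For any $C$ and any pair $p$, put
$$H_k(p)=\inf_{p'\in\cS'(e_k)}E(p,p')\in\Z\cup\{-\infty\}.$$
\end{defi}

The set $\cS'(e_k)$ contains $(e_k,0)$, and its elements have $v'\in X_+$. So the first expression in \eqref{E} gives
\begin{equation}\label{Hv}
H_k(p)\le v_k,\quad\text{with equality if $p$ is dominant.}
\end{equation}

\subsection{Constructions of framed modules}

\begin{lem}\label{basic}
(1) If $(\la,v)\in\cS$ and $k$ is minimal with $v_k\ne0$, then $\la_k>0$.

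(2) Every dominant pair with $v\in X_+$ belongs to $\cS$.

(3) We have $\cS(\la+\mu)=\cS(\la)+\cS(\mu)$.
\end{lem}

In finite type these facts are known; for (2), see \cite{LP}.

\begin{proof}
(1) For this $k$ we have $N_{x,k}=F_{x,k}$, and $\sigma_{x,k}$ is injective.

(2) Choose any $F$ of dimension $\la$, and construct the $V_{x,k}$ for increasing $k$, starting below the supports of $\la$ and $v$. The spaces $N_{x,k}$ and the maps $\tau_{x,k}$ are determined by the earlier choices. By \eqref{u},
$$\sum_x\dim\on{Ker}\tau_{x,k}\ge\sum_x\dim N_{x,k}-v_{k-n}=u_k+v_k\ge v_k .$$
So we can choose subspaces $V_{x,k}\subset\on{Ker}\tau_{x,k}$ of total dimension $v_k$, and let $\sigma_{x,k}$ be the inclusion.

(3) Direct sums give one inclusion. For the other, take a framed module with framing of dimension $\la+\mu$, and a graded subspace $F^0\subset F$ of dimension $\la$. Let $V(F^0)$ be the largest graded subspace of $V$ which is stable under the $B_h$ and is mapped into $F^0$ by $b$. It is a framed module with framing $F^0$. The quotient $V/V(F^0)$ is a framed module with framing $F/F^0$, because maximality makes its maps $\sigma$ injective.
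\end{proof}

\subsection{The case of one node}

Let $p^0=(\la,v^0)$ be a pair such that $h_k:=u_k(p^0)\ge0$ whenever $i_k=i$. The \emph{$i$-box} with top $p^0$ is the set of pairs
$$\Bigl(\la,\,v^0+\sum_{i_k=i}s_ke_k\Bigr),\qquad 0\le s_k\le h_k .$$
The next lemma is the set-theoretic form of the Grassmannian fibrations used in \cite{N2}.

\begin{lem}\label{box}
For each $i\in I$, the set $\cS(\la)$ is a union of $i$-boxes.
\end{lem}

\begin{proof}
Take a framed module. For $x$ of color $i$, let
$$D_{x,k}=\sigma_{x,k-n}\tau_{x,k}:N_{x,k}\to N_{x,k-n}.$$
Then $\on{Im}D_{x,k+n}\subset\on{Im}\sigma_{x,k}\subset\on{Ker}D_{x,k}$. The spaces $N_{x,k}$ involve no $V_{y,l}$ of color $i$. Replace each $V_{x,k}$ of color $i$ by an arbitrary subspace between $\on{Im}D_{x,k+n}$ and $\on{Ker}D_{x,k}$. Take the inclusion as the new $\sigma_{x,k}$, and $D_{x,k}$, which vanishes on $F_{x,k}$, as the new $\tau_{x,k}$.

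The result is a framed module. At $x$ this is clear. For an edge $h:y\to x$, the composition $B_{\bar h}B_h$ is a block of some $D_{x,k}$ up to sign, and $\on{Ker}B_h$ is the kernel of $D_{x,k}$ on the corresponding summand of $N_{x,k}$. Neither has changed. Hence $\tau_{y,l}\sigma_{y,l}$ and $\on{Ker}\sigma_{y,l}$ have not changed.

Let $p^0$ be the pair given by the smallest subspaces. For $i_k=i$,
\begin{align*}
u_k(p^0)&=\sum_x(\dim N_{x,k}-\on{rk}D_{x,k+n}-\on{rk}D_{x,k})\\
&=\sum_x\dim(\on{Ker}D_{x,k}/\on{Im}D_{x,k+n}).
\end{align*}
So the pairs obtained form the $i$-box with top $p^0$, and the original pair is one of them.
\end{proof}

\begin{defi}
The following operations on a pair are called \emph{moves}:
\begin{itemize}
\item \emph{lowering} at $k$, that is $v\mapsto v+e_k$, allowed when $u_k>0$;
\item \emph{raising} at $k$, that is $v\mapsto v-e_k$, allowed when $u_{k+n}<0$.
\end{itemize}
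\end{defi}

\begin{cor}\label{closed}
The set $\cS$ is stable under moves.
\end{cor}

\begin{proof}
In an $i_k$-box we have $u_k=h_k-s_k-s_{k-n}$ and $u_{k+n}=h_{k+n}-s_{k+n}-s_k$. Hence $u_k>0$ forces $s_k<h_k$, and $u_{k+n}<0$ forces $s_k>0$.
\end{proof}

\subsection{Invariance of the tropical $q$-characters}

Applied to the transposed matrix, Lemma \ref{box} controls the functions $H_k$. The following statement resembles the invariance of $q$-characters in \cite{FH1,FH2}.

\begin{prop}\label{inv}
No move decreases any of the functions $H_k$.
\end{prop}

\begin{proof}
Consider a move at $t$, and put $i=i_t$. By Lemma \ref{box}, it suffices to show that the minimum of $E(p,\cdot)$ over an $i$-box does not decrease. Let the box have top $p'$ and sides $h_l=u'_l$. By the first expression in \eqref{E}, this minimum is
\begin{equation}\label{min}
E(p,p')+\sum_{i_l=i}h_l\min(0,u_{l+n}).
\end{equation}
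Replace $v$ by $v\pm e_t$. By the second expression in \eqref{E}, the first term changes by $\pm h_t$. The exponents $u_t$ and $u_{t+n}$ change by $\mp1$, and the other exponents of color $i$ stay the same. So in the sum only the terms $l=t-n$ and $l=t$ are affected.

For a lowering we have $u_t>0$. The term $l=t-n$ remains zero, the term $l=t$ drops by at most $h_t$, and $E(p,p')$ gains $h_t$.

For a raising we have $u_{t+n}<0$. The term $l=t$ gains exactly $h_t$, the term $l=t-n$ does not drop, and $E(p,p')$ loses $h_t$.

In both cases \eqref{min} does not decrease.
\end{proof}

\subsection{The main theorem}\label{mainsec}

A \emph{step} is a raising at an index $k$ such that
$$u_k\ge0>u_{k+n}.$$
After a step we have $u_k>0$, so the step can be undone by a lowering. By Corollary \ref{closed} and Proposition \ref{inv}, \emph{a step changes neither the functions $H_k$ nor membership in $\cS$}. A pair admits a step if and only if it is not dominant, since one can take $k+n$ minimal with $u_{k+n}<0$.

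\begin{thm}\label{main}
Let $C$ be any generalized Cartan matrix. The following conditions on a pair $p=(\la,v)$ are equivalent:

(a) $p\in\cS$;

(b) $E(p,p')\ge0$ for all $k\in\Z$ and all $p'\in\cS'(e_k)$;

(c) some finite sequence of steps takes $p$ to a dominant pair $(\la,v^+)$ with $v^+\in X_+$.

If they hold, then every sequence of steps starting at $p$ has length at most $\sum v_k$, and every maximal one ends at the pair with $v_k^+=H_k(p)$.
\end{thm}

\begin{proof}
Suppose that (a) or (b) holds. The same condition then holds along any sequence of steps starting at $p$. Each of the two conditions implies $v\in X_+$; for (b), use \eqref{Hv}. A step decreases $\sum v_k$ by one, so the length of the sequence is bounded as stated. A maximal sequence ends at a dominant pair with $v^+\in X_+$, which gives (c). Its value follows from \eqref{Hv} and the invariance of $H_k$.

Suppose that (c) holds. The pair $(\la,v^+)$ satisfies (a) by Lemma \ref{basic},(2), and it satisfies (b) by \eqref{Hv}. Therefore so does $p$.
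\end{proof}

\noindent\emph{Proof of Theorem \ref{intro}.}
Apply Theorems \ref{nak},(1) and \ref{main}, using the dictionary of Section \ref{dict} with $c$ for $p$ and with $cq$ for $p'$. The first expression in \eqref{E} then becomes the left hand side of \eqref{ineq}.\qed

\begin{rem}\label{B2}
Corollary \ref{closed} has no analogue for the untwisted algebra of type $B_2$. Let the node $1$ be long, and let $m=Y_{1,1}Y_{2,q}$. The monomial $M=mA_{1,q^2}^{-1}A_{2,q^2}^{-1}$ occurs in $\chi_q(\Delta(m))$ and contains $Y_{2,q}$ with exponent $1$, but $MA_{2,q^2}^{-1}$ does not occur.
\end{rem}

\section{Monomial crystals and $q$-characters}\label{cons}

We now restate Theorem \ref{main} in the language of \cite{K1}, and give its consequences for Newton polytopes and simple modules.

\subsection{Regular monomials}

\begin{lem}\label{fund}
The only dominant pair in $\cS(e_k)$ is $(e_k,0)$, and $u(\cS(e_k))=\mathcal B_k$.
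\end{lem}

\begin{proof}
The index $l$ at which $\tilde f_i$ acts has $u_l>0$, and the index $l$ at which $\tilde e_i$ acts has $u_{l+n}<0$. So the crystal operators are moves, and $\mathcal B_k\subset u(\cS(e_k))$.

Let $(e_k,v)\in\cS$ with $v\ne0$, and let $t$ be maximal with $v_t\neq0$. Then $t\ge k$ by Lemma \ref{basic},(1). Hence $u_{t+n}=-v_t<0$, and $u_l=0$ for $l>t+n$. Thus the pair is not dominant and $\varepsilon_{i_t}(u)>0$. Apply $\tilde e_{i_t}$ and conclude by induction on $\sum v_l$.
\end{proof}

Together with Lemma \ref{basic},(3), this gives $\mathcal B(\la)=u(\cS(\la))$, an equality proved in \cite{K1} in type $ADE$. Theorem \ref{main} now yields the conjecture on regular monomials, for every $C$.

\begin{cor}
The monomial $u(p)$ of a pair $p=(\la,v)$ belongs to $\mathcal B(\la)$ if and only if $E(p,p')\ge0$ for all pairs $p'=(e_k,v')$ with $u'\in\mathcal B'_k$.
\end{cor}

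\subsection{Saturation}

Let $P(\la)$ be the convex hull of $\{v\mid(\la,v)\in\cS\}$. In type $ADE$ it is the Newton polytope of $\chi_q(\Delta(\la))$ in the variables $A_{i,a}^{-1}$.

\begin{cor}\label{sat}
(1) Every lattice point $v$ of $P(\la)$ satisfies $(\la,v)\in\cS$.

(2) If $p$ is a pair and $Np\in\cS$ for some $N\ge1$, then $p\in\cS$.

(3) Every lattice point of $P(\la)+P(\mu)$ is the sum of a lattice point of $P(\la)$ and a lattice point of $P(\mu)$.
\end{cor}

\begin{proof}
Parts (1) and (2) hold because the inequalities (b) are linear and homogeneous in $p$. Part (3) follows from (1) and Lemma \ref{basic},(3).
\end{proof}

The analogous saturation property of $F$-polynomials is studied in \cite{Fei}.

\subsection{The dominant representative of a monomial}

Whether a step is allowed depends only on $u$, so steps can be applied to monomials.

\begin{cor}\label{plus}
Let $C$ be of type $ADE$, and let $u\in X$.

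(1) Every maximal sequence of steps starting at $u$ is finite and ends at the dominant monomial
$$u^+=u+\sum_kz_ka_k,\qquad z_k=\max_{(e_k,v')\in\cS'}\Bigl(-\sum_lu_{l+n}v'_l\Bigr).$$

(2) The monomial $u$ occurs in $\chi_q(\Delta(\la))$ if and only if $u^+\le\la$.

(3) The monomial $u$ occurs in $\chi_q(L(u^+))$, with the same multiplicity as in $\chi_q(\Delta(u^+))$.
\end{cor}

\begin{proof}
Each $Y_k^{\pm1}$ occurs in a fundamental $q$-character, so $u=u(p)$ for some $p\in\cS$. Since $z_k=v_k-H_k(p)$, part (1) follows from the last assertion of Theorem \ref{main}. Part (2) is then the equivalence of (a) and (c).

The module $L(u^+)$ occurs once in $\Delta(u^+)$, and the other composition factors are modules $L(\mu)$ with $\mu<u^+$ \cite{FM}. By (2), the monomial $u$ does not occur in $\chi_q(\Delta(\mu))$, hence not in $\chi_q(L(\mu))$. This proves (3).
\end{proof}

\begin{example}
For $\g=\mathfrak{sl}_2$ we have the steps
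$$Y_{q^2}^{-1}Y_{q^4}^{-1}\longmapsto Y_1Y_{q^4}^{-1}\longmapsto Y_1Y_{q^2}.$$
So each of these three monomials occurs in $\chi_q(\Delta(m))$ exactly when $m\ge Y_1Y_{q^2}$.
\end{example}

\section{Essential inequalities}\label{ess}

In this section $C$ is of type $ADE$, so that $\cS'=\cS$ and each $\cS(\la)$ is finite. We call $p'\in\cS(e_k)$ \emph{essential} if some pair violates the inequality $E(\cdot,p')\ge0$ and satisfies all the other inequalities (b).

\subsection{The multiplicity one criterion}

\begin{thm}\label{essential}
For $p'=(e_k,v')\in\cS$, the following are equivalent:

(i) $u'$ has multiplicity one in $\chi_q(L(Y_k))$;

(ii) $E(p',p')=0$;

(iii) $v'$ is a vertex of $P(e_k)$;

(iv) $p'$ is essential.
\end{thm}

The link between vertices and uniqueness of submodules used below is in the spirit of \cite{Fei}.

\begin{proof}
(i)$\Rightarrow$(ii). A projective variety with one-dimensional total homology is a point. By Theorem \ref{nak},(2), its dimension is $E(p',p')$.

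(ii)$\Rightarrow$(iii). If $v'$ is not a vertex, then $Nv'=v^1+\dots+v^N$ for some $N$, where $(e_k,v^j)\in\cS$ and the $v^j$ are not all equal. The direct sum $V$ of corresponding framed modules is a point of $\fL(Np')$, with framing $\C^N$. This variety has dimension $N^2E(p',p')=0$, so the connected group $GL_N$ acts on it trivially. In the notation of Lemma \ref{basic}, the dimension vector of $V(F^0)$ is therefore the same for all lines $F^0\subset\C^N$. For the $j$th coordinate line it equals $v^j$, a contradiction.

(iii)$\Rightarrow$(i). Let $V^1$ and $V^2$ be points of $\fL(p')$. Let $V=V^1\oplus V^2$, and let $F^0\subset\C^2$ be the diagonal. The dimension vectors of $V(F^0)$ and $V/V(F^0)$ lie in $P(e_k)$ and add up to $2v'$, so both equal $v'$. The projections $V(F^0)\to V^j$ respect the framings. They are injective, because their kernels are submodules on which $b$ vanishes. So they are isomorphisms, and $\fL(p')$ is a single point.

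(iv)$\Rightarrow$(iii). If $v'$ is a convex combination of other points of $P(e_k)$, then $E(\cdot,p')$ is a convex combination of the forms attached to the vertices.

(iii)$\Rightarrow$(iv). Choose $u\in X$ such that the function $v''\mapsto\sum u_{l+n}v''_l$ attains its minimum on $P(e_k)$ only at $v'$. In the notation of Corollary \ref{plus}, let $p_1=(u^+,z)$. This pair has monomial $u$, and $H_l(p_1)=0$ for all $l$. Hence $p_1\in\cS$, and
$$E(p_1,p')=0,\qquad E(p_1,p'')\ge1\quad\text{for }p''\in\cS(e_k)\setminus\{p'\}.$$

For a pair $p$, let $p^-$ be its translate given by $\la^-_l=\la_{l+n}$ and $v^-_l=v_{l+n}$. Formula \eqref{E} gives $E(p,p')=E(p',p^-)$. The minimum of $E(\cdot,p')$ on $\cS(e_l)$ is therefore $H_{l-n}(p')$, which is zero by Theorem \ref{main} and Lemma \ref{fund}. So there are $p_2\in\cS(e_k)$ and $p_3\in\cS(e_{k+n})$ with $E(p_2,p')=E(p_3,p')=0$. Put
$$p=p_1+p_2+p_3-(a_k,e_k).$$
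This is a pair, since $e_k+e_{k+n}-a_k\in X_+$. As $u(a_k,e_k)=0$, for $p''\in\cS(e_l)$ we have
$$E(p,p'')=E(p_1+p_2+p_3,p'')-\delta_{k,l}.$$
This equals $-1$ for $p''=p'$ and is non-negative in all other cases.
\end{proof}

\subsection{The converse of the extremal monomial property}

\begin{cor}
The conditions \eqref{emp} characterize the $\ell$-weights of $\Delta(m)$ for all $m$ if and only if $\g$ is of type $A$.
\end{cor}

\begin{proof}
In type $A$, all monomials of $\chi_q(L(Y_k))$ have the form $T_w(Y_k)$. So the claim follows from Lemma \ref{extremal} and Theorem \ref{main}.

In the other types, call the trivalent node $2$ and its neighbors $1,3,4$. Successive lowerings show that $\chi_q(L(Y_{2,1}))$ contains
$$Y_{2,1}A_{2,q}^{-1}A_{3,q^2}^{-1}A_{4,q^2}^{-1}A_{2,q^3}^{-1}A_{1,q^4}^{-1}.$$
Its factor at these four nodes is $Y_{1,q}Y_{1,q^5}^{-1}$. So its pair has $E(p',p')=1-1=0$ and is essential. Its weight $\omega_2-\alpha_1-2\alpha_2-\alpha_3-\alpha_4$ has squared length $(\omega_2,\omega_2)-2$, so it is not of the form $T_w(Y_{2,1})$. A pair violating only this inequality gives a monomial which satisfies \eqref{emp} and is not an $\ell$-weight.
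\end{proof}

\section{Polyhedral realizations of crystals}\label{poly}

Now let $C$ be symmetrizable, with $n\ge2$ and $C_{i,j}=\alpha_j(\alpha_i^\vee)$. A sequence of nodes in which each node occurs infinitely often is \emph{adapted} if any two adjacent nodes alternate in it \cite{KN}. Number the nodes by their first occurrences, and give the index $(s-1)n+i$ to the $s$th occurrence of $i$. The constructions below then become those for the periodic sequence $(i_k)_{k\ge1}$, so we consider only this sequence.

\subsection{Recollections}

Let $X_{>0}\subset X$ consist of the functions supported on $k\ge1$. Kashiwara's embedding identifies $B(\infty)$ with the subset of $X_{>0}$ generated from $0$ by the following operators, one for each $i\in I$: add $e_k$, where $k\ge1$ is the smallest index with $i_k=i$ that maximizes
$$\gamma_k(v)=v_k+\sum_{l>k}C_{k,l}\,v_l .$$

Given a dominant integral weight $\Lambda$, put $\la=\sum_{i\in I}\Lambda(\alpha_i^\vee)e_i$. For $k>-n$ define an affine form on $X_{>0}$ by $\beta_k(v)=-u_{k+n}(\la,v)$. It does not depend on $\Lambda$ if $k\ge1$. For an affine form $\phi=\phi(0)+\sum\phi_kv_k$ and $k\ge1$, set
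$$\widehat S_k\phi=\begin{cases}\phi-\phi_k\beta_k&\text{if }\phi_k>0,\\ \phi-\phi_k\beta_{k-n}&\text{if }\phi_k\le0.\end{cases}$$
Define $S_k$ by the same formula, with $\beta_l$ replaced by $0$ for $l\le0$. Let $\Xi$ be the set of forms obtained from the $v_j$, $j\ge1$, by repeatedly applying the $S_k$. Let $\Xi[\Lambda]$ be obtained from the $v_j$, $j\ge1$, and the $-\beta_j$, $-n<j\le0$, by repeatedly applying the $\widehat S_k$.

\begin{thm}[\cite{NZ,Na}]\label{nz}
(1) Assume \emph{positivity}: $\phi_k\ge0$ for all $\phi\in\Xi$ and $1\le k\le n$. Then $B(\infty)=\{v\in X_{>0}\mid\phi(v)\ge0\text{ for all }\phi\in\Xi\}$.

(2) Assume \emph{ampleness}: $\phi(0)\ge0$ for all $\phi\in\Xi[\Lambda]$. Then $B(\Lambda)$ is identified with $\{v\in X_{>0}\mid\phi(v)\ge0\text{ for all }\phi\in\Xi[\Lambda]\}$.
\end{thm}

\subsection{Positivity and ampleness}

\begin{thm}
For every symmetrizable $C$ and every adapted sequence, positivity holds, and ampleness holds for all $\Lambda$. Moreover,
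\begin{equation}\label{cone}
B(\infty)=\Bigl\{v\in X_{>0}\ \Big|\ \sum_ku'_kv_k\ge0\ \text{ for all }u'\in\mathcal B'_j,\ j\ge1\Bigr\}.
\end{equation}
\end{thm}

\begin{proof}
For $p'\in\cS'$, let $\phi_{p'}(v)=E((\la,v),p')$. By \eqref{E}, its coefficients are the $u'_k$, $k\ge1$, and its constant term is $\sum\la_{k+n}v'_k\ge0$. Adding $e_k$ to $v'$ subtracts $\beta_k$ from it.

If $u'_k>0$, we can lower $p'$ at $k$ exactly $u'_k$ times in a row. If $u'_k<0$, we can raise it at $k-n$ exactly $-u'_k$ times in a row. In both cases the new pair lies in $\cS'$ by Corollary \ref{closed}, and its form is $\widehat S_k\phi_{p'}$. The generators of $\Xi[\Lambda]$ are the forms of $(e_j,0)$ for $j\ge1$ and of $(e_j,e_j)$ for $-n<j\le0$. So every element of $\Xi[\Lambda]$ is some $\phi_{p'}$, which proves ampleness.

Now let $p'\in\cS'(e_j)$ with $j\ge1$. By Lemma \ref{basic},(1), we have $v'_l=0$ for $l\le0$, and so $\phi_{p'}=\sum u'_kv_k$. If $u'_k<0$ for some $1\le k\le n$, raising at $k-n$ would produce an element of $\cS'$ with a negative coordinate. Hence $u'_k\ge0$ for these $k$, and $S_k$ agrees with $\widehat S_k$ on such forms. It follows that $\Xi$ consists of such forms, which proves positivity. By Lemma \ref{fund} and Theorem \ref{nz},(1), it also shows that the right hand side of \eqref{cone} is contained in $B(\infty)$.

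Conversely, let $v\in B(\infty)$, and choose a sequence of crystal operators leading from $0$ to $v$. Suppose that one of them adds $e_k$. If $k>n$, then just before it acts we have $u_k=\gamma_k-\gamma_{k-n}>0$, by the minimality of $k$. If $k\le n$, then $u_k>0$ once $\Lambda$ is large enough. For such $\Lambda$, all operators in the sequence are lowerings, so $(\la,v)\in\cS$. Theorem \ref{main} gives $\phi_{p'}(v)\ge0$ for all $p'\in\cS'(e_j)$, and \eqref{cone} follows.
\end{proof}

\begin{thebibliography}{FH3}

\bibitem[C]{C} V. Chari, \emph{Braid group actions and tensor products}, Int. Math. Res. Not. (2002), 357--382.

\bibitem[Fe]{Fei} J. Fei, \emph{Combinatorics of $F$-polynomials}, Int. Math. Res. Not. (2023).

\bibitem[FH1]{FH1} E. Frenkel and D. Hernandez, \emph{Weyl group symmetry of $q$-characters}, arXiv:2211.09779.

\bibitem[FH2]{FH2} E. Frenkel and D. Hernandez, \emph{Extended Baxter relations and $QQ$-systems for quantum affine algebras}, arXiv:2312.13256.

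\bibitem[FH3]{FH3} E. Frenkel and D. Hernandez, \emph{Extremal monomial property of $q$-characters and polynomiality of the $X$-series}, arXiv:2504.00260.

\bibitem[FM]{FM} E. Frenkel and E. Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. \textbf{216} (2001), 23--57.

\bibitem[FR]{FR} E. Frenkel and N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras}, Contemp. Math. \textbf{248} (1999), 163--205.

\bibitem[G]{G} J. Gibson, \emph{A Demazure character formula for the product monomial crystal}, Algebr. Comb. \textbf{4} (2021).

\bibitem[K1]{K1} J. Kamnitzer, P. Tingley, B. Webster, A. Weekes and O. Yacobi, \emph{Highest weights for truncated shifted Yangians and product monomial crystals}, J. Comb. Algebra \textbf{3} (2019), 237--303.

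\bibitem[K2]{K2} J. Kamnitzer, P. Tingley, B. Webster, A. Weekes and O. Yacobi, \emph{On category $\mathcal O$ for affine Grassmannian slices and categorified tensor products}, Proc. London Math. Soc. \textbf{119} (2019), 1179--1233.

\bibitem[K3]{K3} J. Kamnitzer, A. Labelle, A. Leroux-Lapierre, T. Pinet and A. Weekes, \emph{Category $\mathcal O$ for truncated shifted Yangians and the bi-infinite Bott--Samelson variety}, arXiv:2607.04480.

\bibitem[Kan]{Kan} Y. Kanakubo, \emph{A conjecture on monomial realizations and polyhedral realizations for crystal bases}, preprint, 2025.

\bibitem[KN]{KN} Y. Kanakubo and T. Nakashima, \emph{Adapted sequence for polyhedral realization of crystal bases}, Comm. Algebra \textbf{48} (2020).

\bibitem[Kas]{Ka} M. Kashiwara, \emph{Realizations of crystals}, Contemp. Math. \textbf{325} (2003), 133--139.

\bibitem[LP]{LP} B. Leclerc and P.-G. Plamondon, \emph{Nakajima varieties and repetitive algebras}, Publ. Res. Inst. Math. Sci. \textbf{49} (2013), 531--561.

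\bibitem[N1]{N1} H. Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. \textbf{14} (2001), 145--238.

\bibitem[N2]{N2} H. Nakajima, \emph{Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras}, Ann. of Math. \textbf{160} (2004), 1057--1097.

\bibitem[N3]{N3} H. Nakajima, \emph{$t$-analogs of $q$-characters of quantum affine algebras of type $A_n$, $D_n$}, Contemp. Math. \textbf{325} (2003), 141--160.

\bibitem[Na]{Na} T. Nakashima, \emph{Polyhedral realizations of crystal bases for integrable highest weight modules}, J. Algebra \textbf{219} (1999), 571--597.

\bibitem[NZ]{NZ} T. Nakashima and A. Zelevinsky, \emph{Polyhedral realizations of crystal bases for quantized Kac--Moody algebras}, Adv. Math. \textbf{131} (1997), 253--278.

\bibitem[Ne]{Ne} A. Negu\c{t}, \emph{Extremal monomials of $q$-characters}, preprint, 2025.

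\end{thebibliography}

\end{document}
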